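# Elicitation with Too Few Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal scores an agent's report against $m$ independent samples from a distribution $p$ on $n$ outcomes. How many numbers must the report contain for her to learn a given statistic of $p$? For the $k$-norm of $p$, one number suffices when $m=k$, and $n-1$ are needed when $m=1$. Casalaina-Martin, Frongillo, Morgan, and Waggoner (2017) asked what happens in between, where the best lower bound has been $2$. We show that the answer is $\Theta(n)$ for every fixed $k$ and every $m<k$, provided the truthful report is continuous in $p$. For mechanisms that are nondegenerate at even one distribution, at least $n/2$ numbers are needed whenever $m<k$. A new mechanism matches this bound to within one report when $m\ge(2k+2)/3$, while for $m=o(k)$ the bound rises to $(1-o(1))(n-1)$. We also find, up to factors depending on $k$, the report dimension of every polynomial statistic of degree $k$ with $k-1$ samples, and we complete the elicitation frontier of the central moments.

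## 1 Introduction

Suppose a park manager, Dana, wants to know the chance that three birds drawn at random from her park belong to the same species. There are 1000 species, and an ornithologist, Emil, knows their frequencies. If Dana can catch three birds herself, she can ask Emil for this one number and score it against whether her birds match. If she can catch only one, she must ask for 999 numbers. What if she can catch two?

Known results place the answer between 2 and 999. We show that it is exactly 500 under a standard nondegeneracy condition, and at least 200 without it.

Our starting point is an idea of Frongillo, Chen, and Kash (2015). To learn an agent's confidence, they draw two independent samples and ask how likely the samples are to agree. Independence lets the principal score a *product* of probabilities, which one sample cannot do. We use this idea to score the product of two independent estimates of the agent's error. Our lower bounds come from its converse: with $m$ samples, every expectation available to the principal is a polynomial of degree at most $m$.

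For the $k$-norm, we obtain the following bounds on the report dimension $d$. The nondegenerate mechanisms are called *regular* (Definition 2).

| Samples | Mechanisms | Least report dimension |
|---|---|---|
| $m<k$ | continuous | $\frac{n-2}{k+2m-2}\le d\le n-1$ |
| $m<k$ | regular | $d\ge\lceil n/2\rceil$ and $d\ge(1-\frac{3m}{k})(n-1)$ |
| $\frac{2k+2}{3}\le m<k$ | regular | $\lceil n/2\rceil$ or $\lceil n/2\rceil+1$ |
| $m=k-1$, $k$ odd | regular | $\lceil n/2\rceil$ |

So the report dimension stays linear in $n$ until the $k$th sample arrives, and then it drops to one. This settles the order of growth, and for regular mechanisms it determines the whole tradeoff within a factor of two. We do not determine the leading constant in every case; see Section 6.

The $k$th central moment also has degree $k$, but it behaves very differently. Two reports and two samples suffice for every $k$.

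### 1.1 Related Work

Lambert, Pennock, and Shoham (2008) and Frongillo and Kash (2021) study the number of reports needed with one sample. The latter's results imply that the $k$-norm needs $n-1$.

The closest work to ours is that of Casalaina-Martin et al. (2017), who introduced the tradeoff between reports and samples. They show that a single smooth report of the $k$-norm needs $k$ samples, and they pose the rest of its frontier as an open question (their Section 5.2). For the $k$th central moment, they give mechanisms with $s+1$ reports and $\lceil k/s\rceil$ samples and note the lack of lower bounds. Jia (2026) proved that this moment needs $k$ reports with one sample. We know of no earlier lower bound above $2$ for the $k$-norm with several samples.

Several of our tools come from elsewhere. Minimizing the squared norm of an expected error is the generalized method of moments (Hansen 1982), and estimating that square from two draws is double sampling (Baird 1995). Differentiating a first-order condition is standard in elicitation (Fissler and Ziegel 2016).

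In algebra, it is well known that a nonsingular form in $n$ variables is not a sum of fewer than $n/2$ products (Kumar 2019; Kazhdan, Lampert, and Polishchuk 2021). That fact does not give our bounds. The distributions sharing a report may form just a real piece of one component of an algebraic set, and then no sum of products need exist. We instead compare degrees of gradient maps, in the spirit of Zak (1993), and apply a Bézout inequality with an auxiliary kernel vector. Sheshadri (2026) and Kumar and Volk (2026) use such Bézout counts for determinantal complexity. The non-regular case combines limits of conormal varieties (Kleiman 1984) with the penalty proof of the Lagrange multiplier rule (McShane 1973).

## 2 Model and Background

We first describe what samples allow the principal to estimate, and then define her mechanisms. The standard geometric facts we use are listed as (F1)–(F4) in Appendix A.

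### 2.1 Samples and Polynomials

Let $\Delta$ be the set of distributions on $[n]$, where $n\ge3$. A *property* is a function $\Gamma:\Delta\to\mathbb R$. Our main example is the collision probability
$$C_k(p)=\sum_{i=1}^n p_i^k,\qquad k\ge2 .$$
Eliciting $C_k$ is equivalent to eliciting the $k$-norm, or the Rényi entropy of order $k$.

The agent believes that the principal's samples $X=(X_1,\dots,X_m)$ are independent with law $p$. For any function $T$ on $[n]^m$,
$$\mathbb E_p T(X)=\sum_{i_1,\dots,i_m}T(i_1,\dots,i_m)\,p_{i_1}\cdots p_{i_m} \tag{1}$$
is a form (a homogeneous polynomial) of degree $m$.

Conversely, every polynomial $f$ of degree at most $m$ has an unbiased estimator $\hat f(X)$: replace each monomial $p_{i_1}\cdots p_{i_t}$ by $\mathbf 1\{X_1=i_1,\dots,X_t=i_t\}$. The *quadratic score* $2r\hat f-r^2$ then elicits $f(p)$.

### 2.2 Mechanisms and Frontiers

**Definition 1.** A *$(d,m)$-mechanism* for $\Gamma$ consists of a report space $\mathcal R\subseteq\mathbb R^d$, a continuous report map $\gamma:\Delta\to\mathcal R$, a score $S:\mathcal R\times[n]^m\to\mathbb R$, an identification function $V:\mathcal R\times[n]^m\to\mathbb R^d$, and a link $\psi:\mathcal R\to\mathbb R$. For all $p$ and $r$, they must satisfy:

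- (a) $\gamma(p)$ is the unique maximizer of $\mathbb E_pS(\cdot,X)$;
- (b) $v(r,p):=\mathbb E_pV(r,X)$ is zero if and only if $r=\gamma(p)$;
- (c) $\Gamma(p)=\psi(\gamma(p))$.

We write $d_m(\Gamma)$ for the least possible $d$. The *elicitation frontier* is the set of coordinatewise minimal achievable pairs $(d,m)$.

This is Definition 5 of Casalaina-Martin et al. (2017), with continuity of $\gamma$ added. Their lower bound for the $k$-norm makes the stronger assumption that $\gamma$ and $\psi$ are $C^\infty$. All the mechanisms we construct have polynomial $\gamma$ and $\psi$, so our bounds on $d_m$ hold in their smooth model too.

Some such assumption is necessary. Otherwise we could take any injection $\gamma:\Delta\to\mathbb R$ and let $S=V$ be an unbiased estimator of $-\|p-\gamma^{-1}(r)\|^2$. This would elicit every property with one report and two samples.

### 2.3 Regularity

**Definition 2.** A mechanism is *regular* if there is an interior distribution $p_0$ such that $V$ is $C^1$ in $r$ on an open neighborhood of $\gamma(p_0)$ in $\mathbb R^d$, and $\partial_rv(\gamma(p_0),p_0)$ is invertible. We write $d^*_m(\Gamma)$ for the least dimension of a regular mechanism.

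This is the usual nondegeneracy condition for estimating equations, imposed at just one distribution. Sums of quadratic scores are regular, with $V=\nabla_rS$. Hence $d_m\le d_m^*\le n-1$, and $d_k^*(\Gamma)=1$ for every polynomial $\Gamma$ of degree $k\ge1$. Both $d_m$ and $d^*_m$ are nonincreasing in $m$.

## 3 Eliciting Sums of Products

Suppose $\Gamma=\sum_j f_jg_j$, where the principal can estimate each factor but has too few samples to estimate the products. She might ask for each $g_j$, and then for the combination of the $f_j$ weighted by those answers. But the agent could then distort the first answers to improve his score on the last. The following mechanism tolerates distortion in the auxiliary reports while keeping the last report exact.

**Theorem 1.** *Suppose $\Gamma=f_0+\sum_{j=1}^s f_jg_j$ on $\Delta$, where the $f_j$ are polynomials of degree at most $m$ and the $g_j$ are polynomials of degree at most $m/2$. Then $d_m^*(\Gamma)\le s+1$.*

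*Proof.* Let $\hat g_j'$ and $\hat g_j''$ be unbiased estimators of $g_j$ computed from two disjoint blocks of $\lfloor m/2\rfloor$ samples. For a report $(a,b)\in\mathbb R^s\times\mathbb R$, pay
$$S(a,b,X)=2b\hat f_0-b^2+\sum_{j=1}^s\Big[2a_j\hat f_j-(a_j-b\hat g_j')(a_j-b\hat g_j'')\Big].$$
By independence, the product in brackets has expectation $(a_j-bg_j)^2$. We also have
$$2a_jf_j-(a_j-bg_j)^2=f_j^2+2bf_jg_j-(a_j-bg_j-f_j)^2 .$$
Summing over $j$ and completing the square in $b$ gives
$$\mathbb E_pS=\Gamma^2+\sum_{j=1}^s f_j^2-(b-\Gamma)^2-\sum_{j=1}^s(a_j-bg_j-f_j)^2 .$$
This is a quadratic in $(a,b)$ with negative definite Hessian. Its only critical point is the maximizer $b=\Gamma$, $a_j=f_j+\Gamma g_j$. Taking $V=\nabla_{(a,b)}S$ and $\psi(a,b)=b$ gives a regular mechanism. ∎

To apply this to the $k$-norm, we group the outcomes in pairs.

**Corollary 2.** *If $(2k+2)/3\le m<k$, then $d_m^*(C_k)\le\lceil n/2\rceil+1$. If $k\ge3$ is odd, then $d^*_{k-1}(C_k)\le\lceil n/2\rceil$.*

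*Proof.* Over the reals, $x^k+y^k$ is a product of $\lfloor k/2\rfloor$ quadratics and, when $k$ is odd, the factor $x+y$.

For the first claim, let $t$ be the even member of $\{k-m,\,k-m+1\}$. Then $2t\le m$ and $k-t\le m$. Write $p_{2j-1}^k+p_{2j}^k=f_jg_j$ with $\deg g_j=t$. If $n$ is odd, also write $p_n^k=p_n^{k-t}p_n^t$. This expresses $C_k$ as a sum of $s=\lceil n/2\rceil$ products, and Theorem 1 applies.

For the second claim, take $t=1$, with $g_j=p_{2j-1}+p_{2j}$ and, if $n$ is odd, $g_s=p_n$. Then $\sum_jg_j=1$, so
$$C_k=f_s+\sum_{j<s}(f_j-f_s)g_j,$$
which has only $s-1$ products. ∎

## 4 Regular Mechanisms

We now show that no regular mechanism does better than $n/2$. Along the set of distributions with a given report, the gradient of $C_k$ must be a combination of the gradients of the identification equations. The former has degree $k-1$ and the latter have degree $m-1$, so the coefficients of the combination must supply the missing degree. We will see that a short vector of coefficients cannot do so.

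The first lemma makes this dependence explicit. Let $\ell(z)=\sum_iz_i$. We write $D$ for the Jacobian in $z$, and $\mathbb P^{n-1}$ for complex projective space.

**Lemma 3.** *Suppose $C_k$ has a regular $(d,m)$-mechanism. Then there exist*

- *an integer $1\le\delta\le d$ and a number $c>0$;*
- *a vector $f$ of $\delta$ forms of degree $m$, and a $\delta\times\delta$ matrix $H$ of forms of degree $m$;*
- *a nonzero row vector $w\in\mathbb R^\delta$;*
- *an irreducible variety $Z\subseteq\mathbb P^{n-1}$ of dimension $n-1-\delta$,*

*with the following properties. The form $\Phi=\sum_iz_i^k-c\ell^k$ has $D\Phi(z)\ne0$ for all nonzero $z\in\mathbb C^n$. The form $\ell\det H$ is not identically zero on $Z$, and at every point of $Z$ where it is nonzero,*
$$D\Phi=-\ell^k\,wH^{-1}Df. \tag{2}$$

*Proof.* We first exclude finitely many values of $c>0$. If $D\Phi(z)=0$ with $z\neq0$, then $z_i^{k-1}=c\,\ell(z)^{k-1}$ for all $i$. So $\ell(z)\ne0$, and we may scale to $\ell(z)=1$. Then $z_i=\zeta_ic^{1/(k-1)}$ with $\zeta_i^{k-1}=1$, and summing gives $c=(\sum_i\zeta_i)^{1-k}$. Call $c$ *good* if it is none of these finitely many numbers.

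Extend $\gamma$ to positive vectors by $\gamma(z)=\gamma(z/\ell(z))$, and extend $v(r,\cdot)$ as the form (1). Then $v(\gamma(z),z)=0$. By continuity of $\gamma$ and the implicit function theorem, $\gamma$ is $C^1$ on a neighborhood of $p_0$ on which $\partial_rv(\gamma(z),z)$ is invertible. The points of this neighborhood where $C_k(z/\ell(z))$ is good form a nonempty open set. Choose a point $z_1$ of that set at which $D\gamma$ has the largest rank $\delta$, and put $c=C_k(z_1/\ell(z_1))$. The rank is constant near $z_1$, and $\delta\ge1$ because $C_k$ is not locally constant.

By the constant rank theorem, $\gamma$ is locally a $C^1$ submersion onto an open subset of $\mathbb R^\delta$, followed by a $C^1$ immersion. We use these $\delta$ coordinates as the report, and keep $\delta$ coordinates of $v$ whose Jacobian in the new report is invertible. We continue to write $\gamma$, $v$, and $\psi$ for the resulting local objects. The link $\psi$ is now $C^1$, as one sees by composing with a local section of $\gamma$.

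Put $r_1=\gamma(z_1)$, $f=v(r_1,\cdot)$, $H=\partial_rv(r_1,\cdot)$, and $w=\nabla\psi(r_1)$. Near $z_1$ we have
$$v(\gamma(z),z)=0,\qquad \psi(\gamma(z))=c+\Phi(z)/\ell(z)^k .$$
Differentiate both identities at a point of the fiber $\{\gamma=r_1\}$, where $\Phi=0$. This gives $Df=-H\,D\gamma$ and $D\Phi=\ell^kw\,D\gamma$. Hence $w\ne0$, the matrix $Df$ has rank $\delta$, and (2) holds on the fiber near $z_1$.

Since $Df(z_1)$ has full rank, the fiber coincides near $z_1$ with the real zero set of $f$. For the same reason, exactly one component $Z$ of the complex projective zero set of $f$ passes through $[z_1]$, and it has dimension $n-1-\delta$. The local real fiber has dimension $n-\delta$, so by (F2) it is Zariski dense in the cone over $Z$. After multiplication by $\det H$, equation (2) is a polynomial identity, so it extends to $Z$. ∎

The proof used only the identity $v(\gamma(z),z)=0$ near $p_0$. The lower bounds of this section therefore hold, even without condition (b), for any $C^2$ score whose expected Hessian is nonsingular at one interior pair $(\gamma(p_0),p_0)$. One simply takes $V=\nabla_rS$.

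**Theorem 4.** *Suppose $C_k$ has a regular $(d,m)$-mechanism with $m<k$, and suppose $j=n-1-d$ is positive. Then*
$$(k-m)^j\le\binom{d-1}{j}m^j. \tag{3}$$

*Proof.* Take the objects of Lemma 3, and let $e=\dim Z=n-1-\delta\ge j$. Let $\Lambda\subseteq Z\times\mathbb P^{\delta-1}$ be the closure of
$$\{(z,[wH(z)^{-1}]) : z\in Z,\ \det H(z)\ne0\}.$$
This variety is irreducible and projects birationally onto $Z$. Write $\lambda$ for the coordinates on the second factor, and $\alpha,\beta$ for the hyperplane classes of the two factors. Define
$$I_i=\alpha^{e-i}\beta^i\cdot\Lambda\qquad(0\le i\le e).$$
By birationality, $I_0=\deg Z>0$. We bound $I_j$ from both sides.

*Lower bound.* By (2), the row vector $\lambda Df(z)$ is proportional to $D\Phi(z)$ on a dense subset of $\Lambda$, and hence on all of $\Lambda$. Thus the ratios
$$\frac{(\lambda Df(z))_u}{\partial_u\Phi(z)},\qquad u=1,\dots,n,$$
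agree wherever two of them are defined. At every point at least one is defined, because $D\Phi$ never vanishes. They therefore form a global section of $\mathcal O(m-k,1)$ on $\Lambda$, which is nonzero by (2).

By (F4), the class $(\beta-(k-m)\alpha)\cdot\Lambda$ is effective. Intersecting it with $\alpha^{e-i-1}\beta^i$ gives $I_{i+1}\ge(k-m)I_i$ for $i<e$. Hence
$$I_j\ge(k-m)^j\deg Z .$$

*Upper bound.* The condition that $\lambda H(z)$ be a multiple of $w$ consists of $\delta-1$ equations $G_1=\dots=G_{\delta-1}=0$, each of bidegree $(m,1)$ in $(z,\lambda)$. Where $\det H\neq0$, their solutions in $W_0=Z\times\mathbb P^{\delta-1}$ are exactly the points of $\Lambda$. So $\Lambda$ is an irreducible component of their solution set.

Inductively, let $W_i$ be a component of $W_{i-1}\cap\{G_i=0\}$ that contains $\Lambda$. Then $W_{\delta-1}=\Lambda$. Each step lowers the dimension by at most one, and the total drop is $\delta-1$, so $G_i$ is not identically zero on $W_{i-1}$. By (F4), $(m\alpha+\beta)\cdot W_{i-1}-W_i$ is effective for each $i$. Applying this at every step gives
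$$I_j\le\alpha^{e-j}\beta^j(m\alpha+\beta)^{\delta-1}\cdot W_0=\binom{\delta-1}{j}m^j\deg Z .$$
Since $\delta\le d$, the two bounds give (3). ∎

Here $j$ is the number of reports saved relative to asking for the whole distribution. Inequality (3) limits this saving in two ways.

**Corollary 5.** *Let $m<k$. Then*
$$d_m^*(C_k)\ge\max\Big\{\lceil n/2\rceil,\ \big(1-\tfrac{3m}{k}\big)(n-1)\Big\}.$$
*If $m\ge(2k+2)/3$, then $d_m^*(C_k)$ is $\lceil n/2\rceil$ or $\lceil n/2\rceil+1$. If $k$ is odd, then $d^*_{k-1}(C_k)=\lceil n/2\rceil$.*

*Proof.* Put $d=d_m^*(C_k)$. The lower bounds are clear if $d=n-1$, so assume $j=n-1-d\ge1$. The left side of (3) is positive, so $j\le d-1$, which means $d\ge n/2$.

Next, $\binom{d-1}{j}\le(3d/j)^j$, so (3) gives $j(k-m)\le3md$. Hence $jk\le3m(d+j)=3m(n-1)$, which is the second bound. The remaining claims follow from Corollary 2. ∎

In particular, for $n\ge4$ the frontier of the 3-norm over regular mechanisms is exactly
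$$\{(n-1,\,1),\ (\lceil n/2\rceil,\,2),\ (1,\,3)\}.$$
With two birds, Dana needs 500 numbers.

## 5 The Non-Regular Case

Without regularity, the identification equations may vanish to high order. They may also be sums of squares, whose real zero sets are much smaller than their complex ones. Identity (2) is then unavailable. In this section we prove a linear lower bound that covers these cases and applies to every polynomial property.

Let $N=n-1$, and identify the affine hull of $\Delta$ with $\mathbb R^N$.

**Definition 3.** Let $\Gamma$ be a polynomial of degree $k\ge2$ on $\mathbb R^N$, and let $\Gamma_k$ be its homogeneous part of degree $k$. The *Birch rank* $B(\Gamma)$ is the codimension in $\mathbb C^N$ of the cone $\{u:\nabla\Gamma_k(u)=0\}$ (after Birch 1962).

We will find a line along which $\nabla\Gamma$ has degree at most $m-1$. When $m<k$, the direction of such a line must lie in this cone. We begin with two lemmas. The first is our only use of continuity in this section.

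**Lemma 6.** *Suppose $\Gamma$ has a $(d,m)$-mechanism with $d<N$. Then there are real polynomials $f_1,\dots,f_d$ of degree at most $m$ whose real zero set, near some point $z_0$ of that set, is an analytic manifold of codimension $\delta\le d$ on which $\Gamma$ is constant.*

*Proof.* Apply (F1) to $\gamma$ on a closed ball in the interior of $\Delta$. Some fiber $\gamma^{-1}(r)$ then meets the interior of $\Delta$ in a set of dimension at least $N-d$. In that interior, the fiber is the zero set of $f=v(r,\cdot)$ by (b), and $\Gamma=\psi(r)$ on it by (c). Now apply (F2). ∎

After permuting coordinates, write $z=(x,y)$ with $y\in\mathbb R^\delta$, so that this manifold is a graph $y=\varphi(x)$ near $z_0=(x_0,y_0)$. Extend $\varphi$ holomorphically to a polydisc $U$ around $x_0$. For $\eta\in\mathbb C^\delta$, define
$$\nu_\eta(x)=\big(-D\varphi(x)^\top\eta,\ \eta\big).$$
This is the unique covector that annihilates the tangent space of the graph at $x$ and has $y$-part $\eta$.

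**Lemma 7.** *Let $q_1,\dots,q_c$ be forms of positive degree on $\mathbb C^N$, possibly zero, and suppose that*
$$c+md+(m-1)\delta<N .$$
*Then for every $(x,\eta)\in U\times\mathbb C^\delta$ there is a unit vector $u=(u_x,u_y)\in\mathbb C^N$ with $q(u)=0$ such that, for small $s\in\mathbb C$:*

1. *$\varphi(x+su_x)=\varphi(x)+su_y$;*
2. *$\nu_\eta(x+su_x)$ is a polynomial in $s$ of degree at most $m-1$.*

*Proof.* Let $h=\frac12\sum_if_i^2$, so that $\nabla h=Df^\top f$. Let $Y$ be the closure in $\mathbb C^{2N+1}$ of
$$\{(z,\ \nabla h(z)/t,\ t): z\in\mathbb C^N,\ t\ne0\}.$$
By (F3), $Y$ is an irreducible variety of dimension $N+1$. Therefore $Y_0=\{(z,\xi):(z,\xi,0)\in Y\}$ is an algebraic set of dimension at most $N$. We compare it with the $N$-dimensional complex manifold
$$\mathcal N=\big\{\big((x,\varphi(x)),\,\nu_\eta(x)\big):x\in U,\ \eta\in\mathbb C^\delta\big\}.$$

*Step 1: $\mathcal N\subseteq Y_0$.* Take a real point $(z^*,\xi^*)\in\mathcal N$ with $z^*$ near $z_0$, and put
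$$Q(z)=K\|z-z^*\|^2-\xi^*\cdot(z-z^*).$$
The covector $\xi^*$ is normal to the real zero set of $f$ at $z^*$. So for large $K$ there is a closed real ball around $z^*$ in which $Q$ is positive at every zero of $f$ other than $z^*$.

For $t>0$, let $z_t$ minimize $h/t+Q$ on this ball. The minimum is at most $0$, so $h(z_t)=O(t)$ and $Q(z_t)\le0$. Every limit point as $t\to0$ is thus a zero of $f$ with $Q\le0$, which forces $z_t\to z^*$. For small $t$ the minimizer is interior, and
$$\nabla h(z_t)/t=\xi^*-2K(z_t-z^*)\longrightarrow\xi^* .$$
Hence $(z^*,\xi^*)\in Y_0$. By the identity theorem, the polynomials defining $Y_0$ vanish on all of $\mathcal N$.

*Step 2: reduction to a generic point.* Conditions 1 and 2 say that certain Taylor coefficients in $s$ vanish. These coefficients are continuous in $(x,\eta,u)$, and $u$ ranges over a compact set. The pairs $(x,\eta)$ for which the conclusion holds therefore form a closed subset of $U\times\mathbb C^\delta$, and it is enough to treat a dense set of pairs.

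The singular locus of $Y_0$ has dimension less than $N$, so it is nowhere dense in $\mathcal N$. We may thus assume that the point $(z,\xi)\in\mathcal N$ given by $(x,\eta)$ is a smooth point of $Y_0$. Since $\mathcal N\subseteq Y_0$ and $\dim Y_0\le\dim\mathcal N$, the two sets coincide within some distance $2\varepsilon>0$ of $(z,\xi)$.

*Step 3: lines before the limit.* Choose $z_i\to z$ and nonzero $t_i\to0$ with $\nabla h(z_i)/t_i\to\xi$. For each $i$, impose three conditions on $u$:

- $q(u)=0$;
- $f(z_i+su)$ is constant in $s$;
- the $y$-part of $Df(z_i+su)^\top f(z_i)$ is constant in $s$.

Expanding in $s$, these amount to $c+md+(m-1)\delta<N$ homogeneous equations of positive degree. By (F3) they have a unit solution $u_i$. Along the corresponding line,
$$\xi_i(s):=\frac{\nabla h(z_i+su_i)}{t_i}=\frac{Df(z_i+su_i)^\top f(z_i)}{t_i}$$
is a polynomial of degree at most $m-1$ with constant $y$-part. Moreover, $(z_i+su_i,\xi_i(s),t_i)\in Y$ for every $s$.

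*Step 4: the limit.* We claim that the coefficients of the $\xi_i$ are bounded. If not, Cauchy's estimates give a subsequence along which the maximum of $\|\xi_i\|$ on every fixed disc around $0$ tends to infinity. Since $\xi_i(0)\to\xi$, there are then $s_i\to0$ with $\|\xi_i(s_i)-\xi_i(0)\|=\varepsilon$. A further subsequence yields a point $(z,\xi')\in Y_0$ such that $\|\xi'-\xi\|=\varepsilon$ and $\xi'$ has $y$-part $\eta$. This point lies in $\mathcal N$ by Step 2, so $\xi'=\nu_\eta(x)=\xi$, a contradiction.

We may therefore assume that $u_i\to u$ and that $\xi_i(s)\to\xi(s)$ coefficientwise. Then $u$ is a unit vector with $q(u)=0$, and $\xi(s)$ has degree at most $m-1$ and $y$-part $\eta$. The curve $(z+su,\xi(s))$ lies in $Y_0$, and hence in $\mathcal N$ for small $s$. This gives conditions 1 and 2. ∎

**Theorem 8.** *Let $\Gamma$ be a polynomial property of degree $k\ge2$. For every $m<k$,*
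$$d_m(\Gamma)\ge\frac{B(\Gamma)}{k+2m-2}.$$

*Proof.* Write $B=B(\Gamma)$, and suppose there is a $(d,m)$-mechanism with $(k+2m-2)d<B$. Then $d<N$, so Lemma 6 applies. We choose the forms $q$ in two groups.

- The first consists of $N-B$ linear forms whose common kernel meets $\{\nabla\Gamma_k=0\}$ only at the origin. These exist by (F3).
- The second consists of the coefficients of $s,\dots,s^{k-1}$ in $\nabla_y\Gamma(z_0+su)$. These are $(k-1)\delta$ forms in $u$.

As $\delta\le d$, we have
$$(N-B)+(k-1)\delta+md+(m-1)\delta<N .$$
Apply Lemma 7 at $x_0$ with $\eta=\nabla_y\Gamma(z_0)$, and let $u$ be the resulting unit vector.

For small $s$, the point $z_0+su$ lies on the graph of $\varphi$. The property $\Gamma$ is constant on the real graph, and hence on the complex graph, so $\nabla\Gamma$ annihilates its tangent spaces. By the second group of equations, $\nabla\Gamma(z_0+su)$ has $y$-part $\eta$. Therefore
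$$\nabla\Gamma(z_0+su)=\nu_\eta(x_0+su_x),$$
and this has degree at most $m-1<k-1$ in $s$. Its coefficient of $s^{k-1}$ is $\nabla\Gamma_k(u)$, which must then be zero. The first group of equations now forces $u=0$, a contradiction. ∎

We now turn to three applications.

**Norms.** The first completes the table in the introduction.

**Corollary 9.** *For every $m<k$, we have $\frac{n-2}{k+2m-2}\le d_m(C_k)\le n-1$.*

*Proof.* The top part of $C_k$ is $\sum_iu_i^k$ on the hyperplane $\sum_iu_i=0$. Its gradient along this hyperplane vanishes only when all the $u_i^{k-1}$ are equal. Such vectors lie on finitely many lines, so $B(C_k)\ge n-2$. Apply Theorem 8. ∎

**General polynomials.** When the principal is one sample short, Theorem 8 is tight for every polynomial, up to factors depending only on the degree. We use Theorem 1.4(i) of Kazhdan, Lampert, and Polishchuk (2021). It says that a complex form of degree $k$ whose singular locus has codimension $B$ is a sum of at most $(k-1)B$ products of two forms of positive degree.

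**Corollary 10.** *Every polynomial property $\Gamma$ of degree $k\ge2$ satisfies*
$$\frac{B(\Gamma)}{3k}\le d_{k-1}(\Gamma)\le d^*_{k-1}(\Gamma)\le4k\,B(\Gamma).$$

*Proof.* The first inequality follows from Theorem 8. For the last, write $\Gamma_k$ as a sum of products as above. With quadratic scores, elicit $\Gamma-\Gamma_k$ and the real and imaginary parts of every factor. These are at most $4(k-1)B(\Gamma)+1\le 4kB(\Gamma)$ real polynomials of degree less than $k$, and they determine $\Gamma$. ∎

**Central moments.** Identify the outcomes with distinct real numbers, and let $\mu_k(p)=\mathbb E_p(X_1-\mathbb E_pX_1)^k$. With two samples, the mechanism of Casalaina-Martin et al. (2017) uses $\lceil k/2\rceil+1$ reports. Multiplying two independent errors reduces this to two.

For one sample, we use the main theorem of Jia (2026). It says that on the positive distributions over any $k+1$ distinct real outcomes, conditions (a)–(c) with $m=1$ and $\Gamma=\mu_k$ force $d\ge k$.

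**Theorem 11.** *For $k\ge3$ and $n\ge k+1$, the elicitation frontier of $\mu_k$ is $\{(k,1),\,(2,2),\,(1,k)\}$.*

*Proof.* The raw moments $M_i=\mathbb E_pX_1^i$ for $1\le i\le k$ give a $(k,1)$-mechanism. It is optimal among one-sample mechanisms by Jia's theorem, applied to a face of $\Delta$. The quadratic score gives a $(1,k)$-mechanism.

For $(2,2)$, start from the known identification function
$$V((a,b),X_1)=\big(X_1-a,\ (X_1-a)^k-b\big)$$
(see Jia 2026). Its expectation vanishes exactly at $(a,b)=(M_1,\mu_k)$. Pay
$$S(r,X_1,X_2)=-\langle V(r,X_1),V(r,X_2)\rangle .$$
By independence, $\mathbb E_pS=-\|v(r,p)\|^2$, so $(M_1,\mu_k)$ is the unique maximizer.

It remains to show that one report needs $k$ samples. Since $n\ge k+1$, the Vandermonde determinant shows that $M_1,\dots,M_k$ extend to affine coordinates on $\mathbb R^N$. In these coordinates,
$$\mu_k=M_k+\sum_{i=2}^{k-1}\binom ki(-M_1)^{k-i}M_i+(1-k)(-M_1)^k .$$
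For every $c$, the polynomial $\mu_k-c$ has degree $k$. It is irreducible over $\mathbb C$, being monic and linear in $M_k$.

Given a $(1,m)$-mechanism, Lemma 6 provides a polynomial $f$ of degree at most $m$ whose zero set is locally a manifold of codimension at most one, on which $\mu_k$ equals some $c$. The codimension is exactly one, since $\mu_k$ is not constant, and so $f\neq0$. By (F2), this manifold is Zariski dense in the irreducible hypersurface $\{\mu_k=c\}$. Hence $\mu_k-c$ divides $f$, and $m\ge k$. ∎

## 6 Future Work

Two questions about leading constants remain open. The first concerns regularity. Our bound for continuous reports loses a factor of order $k$ against our bound for regular ones, because Section 5 spends one equation on each Taylor coefficient along a line. We know of no mechanism that profits from degeneracy.

**Conjecture 1.** *For all $m<k$, we have $d_m(C_k)\ge n/2$.*

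The second concerns the range in which $n/2$ is the right answer. Corollary 2 attains it, up to an additive constant, once $m$ is about $2k/3$. For fixed $m<k/2$, Theorem 4 rules it out. Indeed, if $d=(\frac12+o(1))n$, then $\binom{d-1}{j}=2^{o(n)}$, while $((k-m)/m)^j$ grows exponentially. We expect the threshold of our mechanism to be the true one.

**Conjecture 2.** *If $m<2k/3$, then $\liminf_{n\to\infty}d_m^*(C_k)/n>1/2$.*

The smallest unresolved case is the 4-norm with two or three samples. There we know only that regular mechanisms need between $\lceil n/2\rceil$ and $n-1$ reports.

## Appendix A: Facts from Geometry

**(F1) Fibers.** A continuous map from a closed ball in $\mathbb R^N$ to $\mathbb R^d$ has a fiber of topological dimension at least $N-d$ (Hurewicz and Wallman 1941, Theorem VI 7).

**(F2) Real dimension.** The topological dimension of a nonempty semialgebraic set equals the complex dimension of its Zariski closure. Near some point, the set is a real analytic manifold of that dimension (Bochnak, Coste, and Roy 1998, Chapters 2 and 9).

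**(F3) Complex dimension.** We use the following facts (Mumford 1976).

- Fewer than $N$ forms of positive degree on $\mathbb C^N$ have a common nonzero root.
- An algebraic cone of codimension $B$ meets some $B$-dimensional linear subspace only at the origin.
- The Euclidean and Zariski closures of a constructible set agree.
- The singular locus of an algebraic set has smaller dimension than the set.

**(F4) Intersection numbers.** Let $W$ be an irreducible subvariety of a product of two projective spaces, with hyperplane classes $\alpha$ and $\beta$. Every intersection number $\alpha^i\beta^j\cdot W$ with $i+j=\dim W$ is nonnegative.

Suppose $\sigma$ is a nonzero section of $\mathcal O(a,b)$ on $W$, where $a$ and $b$ are any integers. Then $(a\alpha+b\beta)\cdot W$ is represented by the sum of the components of $\{\sigma=0\}$, each with a positive integer multiplicity. In particular this class is *effective*, meaning that it is represented by a nonnegative combination of subvarieties (Fulton 1998, Chapter 2).
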